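\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\GL}{\operatorname{GL}(d,\CC)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Wsloc}{W^s_{loc}}
\newcommand{\Wuloc}{W^u_{loc}}
\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\vep}{\varepsilon}

\title[An elementary proof of the simplicity criterion]
      {The Avila--Viana simplicity criterion: \\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

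\begin{abstract}
We give a short proof of the theorem of Avila and Viana that a pinching and
twisting linear cocycle with holonomies, over a shift with countably many
symbols, has simple Lyapunov spectrum. A maximal inequality for finite words
takes the place of invariant measures on Grassmannians, martingales and
quasi-projective maps. Of the original assumptions on the product structure of
the measure, only the lower bound on the density is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction and statements}

Consider an invertible transformation $f$ of a space $\Sigma$, an ergodic
invariant probability $\mu$, and a function $A:\Sigma\to\GL$ with
$\log\|A^{\pm1}\|\in L^1(\mu)$. The cocycle generated by $A$ is determined by
$A^0=\id$ and $A^{n+1}(x)=A(f^nx)A^n(x)$ for $n\in\ZZ$. Write
$\sigma_1\ge\cdots\ge\sigma_d$ for the singular values of a matrix. According
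to the multiplicative ergodic theorem \cite{Os,Vi}, the Lyapunov exponents
$\lambda_1\ge\cdots\ge\lambda_d$, listed with multiplicity, satisfy
\begin{equation}\label{eq.exponents}
\lambda_i=\lim_{n\to+\infty}\frac1n\log\sigma_i(A^n(x))
\quad\text{for $\mu$-almost every $x$.}
\end{equation}
Avila and Viana \cite{AV1} found a condition, involving only one periodic orbit
and one homoclinic orbit, that forces these $d$ numbers to be distinct. Our
purpose is to derive their theorem from \eqref{eq.exponents}, Birkhoff's ergodic
theorem and linear algebra. First we fix the setting.

\subsection{Sequences and words}

From now on $f$ is the left shift on $\Sigma=\NN^{\ZZ}$, with the product
topology, where $\NN=\{0,1,\dots\}$. A finite alphabet would do equally well.
Splitting a sequence into its \emph{past} $(x_n)_{n<0}$ and its \emph{future}
$(x_n)_{n\ge0}$, we write $\Sigma=\Sigma^s\times\Sigma^u$. The points with the
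same future as $x$ form its local stable set $\Wsloc(x)$, and those with the
same past form its local unstable set $\Wuloc(x)$.

A \emph{word} $w$ is a finite, possibly empty, string of symbols, and $|w|$ is
its length. Juxtaposition means concatenation, and $x_{[m,n)}$ is the word
$x_m\cdots x_{n-1}$. The cylinder $[w]$, in $\Sigma$ or in $\Sigma^u$, is given
by the condition $x_{[0,|w|)}=w$.

\subsection{The measure}\label{ss.measure}

Let $\mu^s$ and $\mu^u$ be the marginals of $\mu$ on $\Sigma^s$ and $\Sigma^u$.
We suppose that $\mu[w]>0$ for every word $w$ and that, for some $\kappa>0$,
\begin{equation}\label{eq.product}
\mu\ \ge\ \kappa\,(\mu^s\times\mu^u).
\end{equation}
For a measurable set $Y\subset\Sigma^u$, the map $f^{|w|}$ sends
$\Sigma^s\times wY$ to the set of points whose past ends in $w$ and whose future
is in $Y$. So \eqref{eq.product} and the invariance of $\mu$ give
\begin{equation}\label{eq.prefix}
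\mu^u(wY)\ \ge\ \kappa\,\mu[w]\,\mu^u(Y).
\end{equation}

\subsection{Holonomies}\label{ss.holonomies}

We suppose that $A$ is continuous, and that the limits
\begin{align*}
H^s_{x,y}&=\lim_{n\to+\infty}A^n(y)^{-1}A^n(x), \qquad y\in\Wsloc(x),\\
H^u_{x,y}&=\lim_{n\to-\infty}A^n(y)^{-1}A^n(x), \qquad y\in\Wuloc(x),
\end{align*}
exist and are continuous functions of $(x,y)$. Both families then satisfy
\begin{equation}\label{eq.holonomy}
H_{x,x}=\id,\qquad H_{y,z}H_{x,y}=H_{x,z},\qquad
A^n(y)H_{x,y}=H_{f^nx,f^ny}A^n(x),
\end{equation}
whenever the holonomies involved are defined.

\subsection{Statement of the criterion}

The next notion is Definition~1.2 of \cite{AV1}.

\begin{definition}\label{d.simple}
The cocycle is \emph{simple} if one can find a point $p$ of period $q\ge1$, a
point $z\in\Wuloc(p)$, and a multiple $l\ge1$ of $q$ with $f^lz\in\Wsloc(p)$, so
that
$$
P=A^q(p)\quand \psi=H^s_{f^lz,p}\,A^l(z)\,H^u_{p,z}
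$$
have the following two properties.
\begin{itemize}
\item \emph{Pinching}: no two of the $d$ eigenvalues of $P$ have the same modulus.
\item \emph{Twisting}: $\psi(E)\cap F=\{0\}$ whenever $E$ and $F$ are sums of
eigenspaces of $P$ of complementary dimensions.
\end{itemize}
\end{definition}

\begin{maintheorem}\label{main}
Under the assumptions of Sections~\ref{ss.measure} and~\ref{ss.holonomies},
every simple cocycle satisfies $\lambda_1>\lambda_2>\cdots>\lambda_d$.
\end{maintheorem}

This contains the main theorem of \cite{AV1}. There, $\mu$ is required to have a
density with respect to $\mu^s\times\mu^u$ that is bounded above as well as
below, and its conditional measures on local stable and unstable sets are
required to vary continuously. Avila and Viana expected the continuity
requirement to be unnecessary \cite[Section~1.2]{AV1}, and Theorem~\ref{main}
confirms this.

The criterion descends from the results of Guivarc'h, Raugi~\cite{GR} and
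Gol'dsheid, Margulis~\cite{GM} on independent matrices, and of Bonatti,
Viana~\cite{BV} on subshifts of finite type. The proof in \cite{AV1} constructs
invariant $u$-states on the Grassmannian bundles. It shows that their
projections have continuous disintegrations which vanish on hyperplane sections
and converge to Dirac masses under iteration, and then compares the expansion
along the resulting invariant sections. Shorter proofs, for locally constant
cocycles, are in the appendix of \cite{AV2} and in \cite[Chapter~8]{Vi}. Bader,
Furman~\cite{BF} treat Zariski dense representations by boundary theory. All of
these work with measures on Grassmannians or flag manifolds. Here no such
measure, and no invariant section, is ever constructed.

The earlier method closest to ours is that of pivotal times, introduced by
Gou\"ezel~\cite{Go} for random walks on hyperbolic spaces and adapted to
independent matrices by P\'eneau~\cite{Pe}. We borrow from it the plan of
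finding a positive proportion of times at which a gain is made that is never
lost afterwards. In those papers such times are built by an induction with
backtracking, which relies on independence and also yields large deviation
bounds. We obtain them instead as the visits to a single set of positive
measure.

\subsection{Outline of the proof}

Fix $1\le\ell<d$. We may take $p$ to be the constant sequence $0$. In
Section~\ref{s.preliminary} we attach a matrix $G(w)$ to each word $w$. For a
locally constant cocycle it is just the product of the matrices along $w$. Let
all matrices act on $\Lambda^\ell\CC^d$, let $e$ be the dominant eigenvector of
$P$, and measure how well $w$ is aligned with $e$ by
$\theta(w)=\|G(w)e\|/\|G(w)\|$.

The main step, in Section~\ref{s.alignment}, is that with positive probability
$\theta$ is bounded below on \emph{all} prefixes of the future. It comes from
playing two facts against each other. First, if $\theta(a)$ is small, then any
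continuation of $a$ can be modified, by inserting one of finitely many words, so
that $\theta$ is still small at the end. Hence, if $\theta$ almost surely became
small at some time, it would be small at a prescribed large time with
probability at least some $\omega>0$, whatever initial word we imposed. Second,
there is an infinite list of initial words such that any given continuation
makes $\theta$ small for at most $M$ of them. Using more than $M/\omega$ initial
words gives a contradiction.

The same holds for the past. In Section~\ref{s.proof} we check that a long run
of zeros between such a past and such a future at least doubles
$\sigma_\ell/\sigma_{\ell+1}$. These runs occur with positive frequency, and so
$\lambda_\ell>\lambda_{\ell+1}$.

Several ingredients have a history. The insertion in the first fact is a form of
quasi-multiplicativity, a property studied by Feng~\cite{Fe} and related to the
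finite correcting sets of Abels, Margulis, Soifer~\cite{AMS}. Park~\cite{Pa}
proved it for typical fiber bunched cocycles over subshifts of finite type, with
connecting words that follow the orbits of $p$ and $z$ as ours do, and
Mohammadpour, Varandas~\cite{MV} obtained connecting words of constant length.
The products $P^n\psi P^n$ already occur in \cite[Appendix~A]{AV1}.
Lemma~\ref{l.maximal} uses the first passage decomposition from the classical
inequalities of L\'evy and Ottaviani, and Lemma~\ref{l.doubling} is the kind of
estimate that underlies the avalanche principle \cite{GS,DK}. For independent
matrices, bounds like the one in the main step are classical consequences of
martingale convergence \cite[Chapter~III]{BL}. What we believe to be new is the
direct proof of that step, and the resulting route to Theorem~\ref{main}. No
result from the works mentioned in this paragraph is used.

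\section{Preliminaries}\label{s.preliminary}

\subsection{Reduction to a fixed point}

Treat the blocks $x_{[qn,qn+q)}$ as the symbols of a new countable alphabet.
This replaces $(f,A)$ by $(f^q,A^q)$ and leaves pasts, futures, holonomies, $P$
and $\psi$ as they were. The assumptions of Section~\ref{ss.measure} persist,
and \eqref{eq.exponents} holds with the constants $q\lambda_i$. Ergodicity will
not be used again. Thus we may suppose that $q=1$ and, renaming the symbols,
that $p$ is the constant sequence $0$.

After a linear change of coordinates, we may also suppose that $P$ is diagonal
in the standard basis $e_1,\dots,e_d$, with entries $t_1,\dots,t_d$ such that
$|t_1|>\cdots>|t_d|$.

\subsection{The matrix of a word}

Given a word $w$ of length $n$, let $z_w$ be the point that spells $w$ in
positions $0,\dots,n-1$ and has zeros elsewhere. Define
$$
G(w)=H^s_{f^nz_w,p}\,A^n(z_w)\,H^u_{p,z_w}.
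$$
Then $G(0^n)=P^n$ for $n\ge0$, and $G(\zeta)=\psi$ for the word
$\zeta=z_{[0,l)}$. The holonomies enter the proof only through the following
lemma.

\begin{lemma}\label{l.words}
\begin{enumerate}
\item Let $s$ be a word and $\cU$ be a neighborhood of $G(s)$. There is $r\ge0$
such that, for all $i,j\ge r$ and all words $a$ and $b$,
$$
G(a\,0^i s\,0^j b)=G(b)\,P^j g P^i\,G(a)\quad\text{for some } g\in\cU.
$$
\item There is $r_0\ge0$ such that, if $n\ge 0$ and $x_{[n-r_0,n+r_0)}$ consists
of zeros, then
$$
A^n(x)=J\,G(x_{[0,n)})\,\beta(x),
$$
where $\|J^{\pm1}\|\le2$ and $\beta(x)\in\GL$ does not depend on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^-$ be obtained from $x$ by replacing its future with zeros, and $x^+$ by
replacing its past with zeros. The functions
$$
\alpha(x)=H^u_{x^-,x}H^s_{p,x^-}\quand \beta(x)=H^u_{x^+,p}H^s_{x,x^+}
$$
are continuous and equal to $\id$ at $p$. If the past of $x$ is $\cdots00a$,
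with $|a|=m$, then $x^-=f^mz_a$, and \eqref{eq.holonomy} gives
\begin{equation}\label{eq.past}
A^m(f^{-m}x)H^u_{p,f^{-m}x}=H^u_{x^-,x}A^m(z_a)H^u_{p,z_a}=\alpha(x)G(a).
\end{equation}
If the future of $x$ is $b00\cdots$, with $|b|=n$, then $x^+=z_b$, and likewise
\begin{equation}\label{eq.future}
H^s_{f^nx,p}A^n(x)=H^s_{f^nz_b,p}A^n(z_b)H^s_{x,x^+}=G(b)\beta(x).
\end{equation}
Take $x=f^{|a|}(z_{asb})$, and apply \eqref{eq.past} at $x$ and
\eqref{eq.future} at $f^{|s|}x$. The result is
\begin{equation}\label{eq.three}
G(asb)=G(b)\,g_s(x)\,G(a),\quad\text{where }
g_s(x)=\beta(f^{|s|}x)A^{|s|}(x)\alpha(x).
\end{equation}
When $a$ and $b$ consist of zeros, $x=z_s$. Taking them empty we find
$g_s(z_s)=G(s)$, and therefore $G(0^is0^j)=P^jG(s)P^i$ for every word $s$ and all
$i,j\ge0$. Now use \eqref{eq.three} with $a0^i$ and $0^jb$ in place of $a$ and
$b$. The outer factors become $G(b)P^j$ and $P^iG(a)$, and $x$ agrees with $z_s$
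in positions $-i,\dots,|s|+j-1$. Since $g_s$ is continuous at $z_s$, part (1)
follows.

For part (2), let $y=f^n(x^+)$. By \eqref{eq.holonomy}, and by \eqref{eq.past}
applied at $y$,
$$
A^n(x)=H^s_{y,f^nx}\,A^n(x^+)\,H^s_{x,x^+}
      =H^s_{y,f^nx}\,\alpha(y)\,G(x_{[0,n)})\,\beta(x).
$$
Both $y$ and $f^nx$ have zeros in positions $-r_0,\dots,r_0-1$. So
$J=H^s_{y,f^nx}\,\alpha(y)$ is close to $\id$ if $r_0$ is large.
\end{proof}

\subsection{Exterior powers}

Fix $1\le\ell<d$. From here on matrices act on $V=\Lambda^\ell\CC^d$, with no
change of notation, and $\|\cdot\|$ refers to this action. The vectors
$e_I=\bigwedge_{h\in I}e_h$, with $\#I=\ell$, form an orthonormal basis of $V$ in
which $P$ is diagonal. We put $e=e_{\{1,\dots,\ell\}}$. Its eigenvalue
$t=t_1\cdots t_\ell$ is strictly larger in modulus than that of any other $e_I$.

We use the bilinear pairing $u\cdot v=\sum_Iu_Iv_I$ and the corresponding
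transpose $B^\T$. Transposition commutes with taking exterior powers, and
$\|B^\T\|=\|B\|$. The entry $e_J\cdot\psi e_I$ vanishes precisely when
$\psi e_I\wedge\bigwedge_{h\notin J}e_h=0$. So twisting says that
\begin{equation}\label{eq.twisting}
e_J\cdot\psi e_I\neq0\quad\text{for all $I$ and $J$.}
\end{equation}
An \emph{$\ell$-vector} is a non-zero element of $V$ of the form
$v_1\wedge\cdots\wedge v_\ell$. Every element of $\GL$ preserves the set of
$\ell$-vectors and, by the singular value decomposition, attains its norm at a
unit $\ell$-vector.

\begin{lemma}\label{l.transverse}
There are a neighborhood $\cU$ of $\psi$, an integer $M$ and positive numbers
$c_0,c_1,\dots$ with the following property. To each $\ell$-vector $v$ one can
assign a set $X(v)\subset\NN$ of at most $M$ elements, with $X(e)=\emptyset$, so
that for all $\ell$-vectors $u,v$,
$$
|u\cdot Bv|\ \ge\ c_{i+j}\,\|u\|\,\|B\|\,\|v\|
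$$
whenever $B=P^jgP^i$ with $g\in\cU$, $i\notin X(v)$ and $j\notin X(u)$.
\end{lemma}

\begin{proof}
Say that $v$ is \emph{axial} if some multiple of $v$ is within $\vep$ of some
$e_I$. By \eqref{eq.twisting} and continuity, we can choose $\vep>0$, $c>0$ and
$\cU$ so that $|u\cdot gv|\ge c\|u\|\|g\|\|v\|$ for all $g\in\cU$ and all axial
$u$ and $v$. Let $X(v)$ be the set of $n\ge0$ for which $P^nv$ is not axial.
Then $X(e)=\emptyset$. As $u\cdot Bv=P^ju\cdot gP^iv$, the stated inequality
holds with $c_n=c\,(\|P\|\|P^{-1}\|)^{-n}$.

It remains to bound the size of $X(v)$. Let $I$ index a coordinate of $P^nv$ of
largest modulus. The $\ell$-plane defined by $P^nv$ is a graph over the
coordinate plane indexed by $I$, so $P^nv$ is a multiple of
$$
\bigwedge_{h\in I}\Big(e_h+\sum_{k\notin I}b_{hk}\,e_k\Big).
$$
Comparing the coordinates of indices $I$ and $J=(I\setminus\{h\})\cup\{k\}$, we
get
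$$
|b_{hk}|=|v_J/v_I|\;|t_k/t_h|^n\le1.
$$
There is $\eta\in(0,1)$, depending only on $\vep$ and $d$, such that $P^nv$ is
axial if all the $|b_{hk}|$ are less than $\eta$. Hence every $n\in X(v)$
satisfies $\eta\le|v_J/v_I|\,|t_k/t_h|^n\le1$ for one of finitely many triples
$(I,h,k)$. By pinching $|t_k/t_h|\ne1$, so each triple confines $n$ to an
interval of length $|\log\eta|/\big|\log|t_k/t_h|\big|$, which does not depend
on $v$.
\end{proof}

\section{Alignment at all times}\label{s.alignment}

For each word $w$, consider the positive numbers
$$
\theta(w)=\frac{\|G(w)e\|}{\|G(w)\|}\quand
\theta^*(w)=\frac{\|G(w)^\T e\|}{\|G(w)\|}.
$$
The aim of this section is the following statement.

\begin{proposition}\label{p.alignment}
For some $\delta>0$, the sets
\begin{align*}
Y^u&=\{x\in\Sigma^u:\theta(x_{[0,n)})\ge\delta\text{ for all }n\ge0\},\\
Y^s&=\{x\in\Sigma^s:\theta^*(x_{[-n,0)})\ge\delta\text{ for all }n\ge0\}
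\end{align*}
satisfy $\mu^u(Y^u)>0$ and $\mu^s(Y^s)>0$.
\end{proposition}

Take $\cU$, $M$ and $c_n$ from Lemma~\ref{l.transverse}, and then $r$ from
Lemma~\ref{l.words}(1) with $s=\zeta$. Define
$$
a_j=0^r\zeta\,0^j\ \text{ for } j\ge r,\qquad
S=\{0^i\zeta\,0^j:\ i,j\ge r,\ i+j=2r+2M\},
$$
and $C=1/c_{2r+2M}$. The set $S$ is finite and its words all have the same
length $m$.

\begin{lemma}\label{l.insertion}
Let $b$ be any word.
\begin{enumerate}
\item The inequality $\theta(a_jb)<c_{r+j}$ holds for at most $M$ values of
$j\ge r$.
\item For every word $a$ there is $s\in S$ such that $\theta(asb)\le C\theta(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=G(b)$ and $u=R^\T u_0$, where $u_0$ is a unit $\ell$-vector at which
$R^\T$ attains its norm. Then $u$ is an $\ell$-vector, $\|u\|=\|R\|$, and
$\|Ry\|\ge|u_0\cdot Ry|=|u\cdot y|$ for all $y\in V$.

By Lemma~\ref{l.words}, $G(a_jb)=RB$ with $B=P^jgP^r$ and $g\in\cU$. If
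$j\notin X(u)$, then
$$
\|RBe\|\ge|u\cdot Be|\ge c_{r+j}\|R\|\|B\|\ge c_{r+j}\|RB\|.
$$
This proves (1).

Next let $L=G(a)$ and $v=Lv_0$, where $v_0$ is a unit $\ell$-vector at which $L$
attains its norm. Of the $2M+1$ pairs $(i,j)$ in the definition of $S$, at least
one has $i\notin X(v)$ and $j\notin X(u)$. For the corresponding word $s$ we
have $G(asb)=RBL$ with $B=P^jgP^i$ and $g\in\cU$. Therefore
$$
\|RBL\|\ge|u\cdot Bv|\ge C^{-1}\|R\|\|B\|\|L\|,
\quad\text{while}\quad \|RBLe\|\le\|R\|\|B\|\|Le\|.
$$
Dividing gives (2).
\end{proof}

The second part leads to a maximal inequality. What matters is that its constant
$\omega=\kappa^2\min_{s\in S}\mu[s]>0$ depends neither on $a$ nor on $\tau$.

\begin{lemma}\label{l.maximal}
For every word $a$ and every $\tau>0$,
$$
\liminf_{N\to\infty}\,\mu^u\big\{x:\theta(a\,x_{[0,N)})<\tau\big\}
\ \ge\ \omega\,\mu^u\big\{x:\inf_{n\ge0}\theta(a\,x_{[0,n)})<\tau/C\big\}.
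$$
\end{lemma}

\begin{proof}
Let $\cW$ be the set of words $w$ such that $\theta(aw)<\tau/C$ and no proper
prefix of $w$ has this property. The cylinders $[w]$, $w\in\cW$, partition the
set on the right hand side. Fix $N$. For each $w\in\cW$ with $|w|\le N-m$, and
each word $b$ of length $N-m-|w|$, use Lemma~\ref{l.insertion}(2) to choose
$s\in S$ with $\theta(awsb)<\tau$. The cylinders $[wsb]$ so obtained are pairwise
disjoint and lie in the set on the left hand side. By \eqref{eq.prefix}, applied
twice, $\mu[wsb]\ge\omega\,\mu[w]\,\mu[b]$. Summing over $b$ and then over $w$,
$$
\mu^u\big\{x:\theta(a\,x_{[0,N)})<\tau\big\}
\ \ge\ \omega\sum_{w\in\cW,\ |w|\le N-m}\mu[w].
$$
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.alignment}]
Suppose that $\mu^u(Y^u)=0$ for every $\delta>0$, that is,
$\inf_n\theta(x_{[0,n)})=0$ for $\mu^u$-almost every $x$. Fix $j\ge r$, and let
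$Y$ be the set of $x$ with $\inf_n\theta(a_jx_{[0,n)})>0$. Since $\theta$ is
positive on the finitely many prefixes of $a_j$, the set $a_jY$ has measure zero.
By \eqref{eq.prefix}, so does $Y$. Lemma~\ref{l.maximal} now gives
$$
\liminf_{N\to\infty}\,\mu^u\big\{x:\theta(a_jx_{[0,N)})<c_{r+j}\big\}\ \ge\ \omega
\quad\text{for every } j\ge r.
$$
On the other hand, for each $N$, Lemma~\ref{l.insertion}(1) says that no point
belongs to more than $M$ of these sets, so their measures add up to at most $M$.
Summing over a finite set of more than $M/\omega$ indices $j$, we reach a
contradiction. Hence $\mu^u(Y^u)>0$ for all small $\delta$.

The claim about $Y^s$ is the mirror image. The argument above used only the
invariance of $\mu$, the assumptions of Section~\ref{ss.measure}, the form of
$P$, property \eqref{eq.twisting}, and Lemma~\ref{l.words}(1). Let $\bar w$
denote the word $w$ read backwards. As $P^\T=P$, all of these remain true when we
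replace
$$
G(w)\ \text{by}\ G(\bar w)^\T,\qquad \zeta\ \text{by}\ \bar\zeta,\qquad
\psi\ \text{by}\ \psi^\T,
$$
and $\mu$ by its image under $(x_n)_n\mapsto(x_{-1-n})_n$. This substitution
turns $\theta(w)$ into $\theta^*(\bar w)$, and $\mu^u(Y^u)$ into $\mu^s(Y^s)$.
\end{proof}

\section{Proof of the criterion}\label{s.proof}

For an invertible operator $B$ on $V$, let
$$
\gamma(B)=\frac{\|B\|^2}{\|\Lambda^2B\|}\ \ge 1
$$
be the ratio of its two largest singular values; here $\Lambda^2B$ acts on
$\Lambda^2V$. Scalar factors do not affect $\gamma$. If $B$ is induced by a
matrix in $\GL$ with singular values $\sigma_i$, then those two values are
$\sigma_1\cdots\sigma_\ell$ and $\sigma_1\cdots\sigma_{\ell-1}\sigma_{\ell+1}$, so
that $\gamma(B)=\sigma_\ell/\sigma_{\ell+1}$. Fix $\delta$ as in
Proposition~\ref{p.alignment}.

\begin{lemma}\label{l.doubling}
If $k$ is large enough then, for all words $a$ and $b$ with
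$\theta^*(a)\ge\delta$ and $\theta(b)\ge\delta$,
$$
\gamma\big(G(a\,0^{2k}b)\big)\ \ge\ 2\,\gamma\big(G(a)\big).
$$
\end{lemma}

\begin{proof}
Let $L=G(a)$ and $R=G(b)$. Lemma~\ref{l.words}(1), with $s$ empty, gives
$$
G(a\,0^{2k}b)=t^{2k}RWL,\qquad W=(P/t)^k\,g\,(P/t)^k,
$$
where $g\to\id$ as $k\to\infty$, uniformly in $a$ and $b$. So $W$ converges
uniformly to the projection $\Pi:v\mapsto(e\cdot v)\,e$. This has rank one, hence
$\Lambda^2\Pi=0$ and
$$
\|R\,\Pi L\|=\|Re\|\,\|L^\T e\|\ge\delta^2\|R\|\|L\|.
$$
For large $k$ we have $\|W-\Pi\|\le\delta^2/2$ and $\|\Lambda^2W\|\le\delta^4/8$.
Then
\[
\gamma(RWL)\ \ge\
\frac{(\delta^2/2)^2\,\|R\|^2\|L\|^2}{(\delta^4/8)\,\|\Lambda^2R\|\|\Lambda^2L\|}
\ =\ 2\gamma(R)\gamma(L)\ \ge\ 2\gamma(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k>r_0$ as in Lemma~\ref{l.doubling}, and let
$$
Z=Y^s\times0^{2k}Y^u\ \subset\ \Sigma.
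$$
By \eqref{eq.product}, \eqref{eq.prefix} and Proposition~\ref{p.alignment},
$\mu(Z)>0$. By Birkhoff's theorem, the frequency with which a forward orbit
visits $Z$ exists almost everywhere and has integral $\mu(Z)$. So we may fix a
point $x$ that satisfies \eqref{eq.exponents} and visits $Z$ with frequency
$\phi>0$. Keeping one visit out of every $2k$, we get times
$0\le n_0<n_1<\cdots$ such that
$$
f^{n_i}x\in Z,\qquad n_{i+1}\ge n_i+2k,\qquad i/n_i\to\phi/(2k).
$$

Write $\gamma_n=\gamma(G(x_{[0,n)}))$. If $n\ge n_{i+1}$, then
$x_{[0,n)}=a\,0^{2k}b$ with $a=x_{[0,n_i)}$. Moreover $\theta^*(a)\ge\delta$ and
$\theta(b)\ge\delta$, because $f^{n_i}x\in Z$. Thus $\gamma_n\ge2\gamma_{n_i}$,
by Lemma~\ref{l.doubling}. By induction on $i$,
$$
\gamma_n\ge2^i\quad\text{for all } n\ge n_i.
$$
Lemma~\ref{l.words}(2) applies at the times $n=n_i+k$. At these times the
singular values of $A^n(x)$ and of $G(x_{[0,n)})$ therefore agree up to factors
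bounded independently of $i$. By \eqref{eq.exponents},
$$
\lambda_\ell-\lambda_{\ell+1}
=\lim_{i\to\infty}\frac{\log\gamma_{n_i+k}}{n_i+k}
\ \ge\ \frac{\phi\log2}{2k}\ >\ 0.
$$
As $\ell\in\{1,\dots,d-1\}$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H.~Abels, G.~A.~Margulis and G.~A.~Soifer,
Semigroups containing proximal linear maps,
\emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{AV1} A.~Avila and M.~Viana,
Simplicity of Lyapunov spectra: a sufficient criterion,
\emph{Port. Math.} 64 (2007), 311--376; arXiv:math/0607757.

\bibitem{AV2} A.~Avila and M.~Viana,
Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture,
\emph{Acta Math.} 198 (2007), 1--56.

\bibitem{BF} U.~Bader and A.~Furman,
Lyapunov spectrum via boundary theory I, arXiv:2504.09731.

\bibitem{BV} C.~Bonatti and M.~Viana,
Lyapunov exponents with multiplicity 1 for deterministic products of matrices,
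\emph{Ergodic Theory Dynam. Systems} 24 (2004), 1295--1330.

\bibitem{BL} P.~Bougerol and J.~Lacroix,
\emph{Products of random matrices with applications to Schr\"odinger operators},
Birkh\"auser, 1985.

\bibitem{DK} P.~Duarte and S.~Klein,
\emph{Lyapunov exponents of linear cocycles: continuity via large deviations},
Atlantis Press, 2016.

\bibitem{Fe} D.-J.~Feng,
Lyapunov exponents for products of matrices and multifractal analysis.
Part II: General matrices,
\emph{Israel J. Math.} 170 (2009), 355--394.

\bibitem{GM} I.~Ya.~Gol'dsheid and G.~A.~Margulis,
Lyapunov indices of a product of random matrices,
\emph{Russian Math. Surveys} 44 (1989), no.~5, 11--71.

\bibitem{GS} M.~Goldstein and W.~Schlag,
H\"older continuity of the integrated density of states for quasi-periodic
Schr\"odinger equations and averages of shifts of subharmonic functions,
\emph{Ann. of Math.} 154 (2001), 155--203.

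\bibitem{Go} S.~Gou\"ezel,
Exponential bounds for random walks on hyperbolic spaces without moment
conditions, \emph{Tunis. J. Math.} 4 (2022), 635--671.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi,
Products of random matrices: convergence theorems,
\emph{Contemp. Math.} 50 (1986), 31--54.

\bibitem{MV} R.~Mohammadpour and P.~Varandas,
Multifractal formalism of Lyapunov exponents for fiber-bunched linear cocycles,
arXiv:2503.17045.

\bibitem{Os} V.~I.~Oseledets,
A multiplicative ergodic theorem: Lyapunov characteristic numbers for dynamical
systems, \emph{Trans. Moscow Math. Soc.} 19 (1968), 197--231.

\bibitem{Pa} K.~Park,
Quasi-multiplicativity of typical cocycles,
\emph{Comm. Math. Phys.} 376 (2020), 1957--2004.

\bibitem{Pe} A.~P\'eneau,
Limit theorems for a strongly irreducible product of independent random matrices
under optimal moment assumptions, arXiv:2408.11474.

\bibitem{Vi} M.~Viana,
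\emph{Lectures on Lyapunov exponents},
Cambridge Studies in Advanced Mathematics 145, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
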